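\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\sA{\mathscr{A}}
\newcommand\sO{\mathscr{O}}
\newcommand\sP{\mathscr{P}}
\newcommand\sV{\mathscr{V}}
\newcommand\cH{\mathcal{H}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fN{\mathfrak{N}}
\newcommand\fS{\mathfrak{S}}
\newcommand\m{\mathfrak{m}}
\newcommand\HH{\mathrm{H}}
\newcommand\ten{\otimes}
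\newcommand\lten{\otimes^{\mathbf{L}}}
\newcommand\by{\times}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\im{\mathrm{Im}\,}
\newcommand\Rees{\mathrm{Rees}}
\newcommand\MTS{\mathrm{MTS}}
\newcommand\mal{\mathrm{Mal}}
\newcommand\univ{\mathrm{univ}}

\begin{document}
\title{Mixed twistor structures on families of pluriharmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Pridham's theorem that the mixed twistor structures on the Malcev homotopy types of a compact K\"ahler manifold extend over the moduli stack of pluriharmonic bundles. As stated, the theorem fails for a product of two curves. Once quasi-coherence is dropped, both of its conclusions hold in complete generality on the big analytic site, with a proof of a few lines. We then show that they hold for derived pullbacks precisely where cohomology is flat over the base.
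\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{mhs}, Pridham constructed a mixed twistor structure $X^{\rho,\mal}_{\MTS}$ on the Malcev homotopy type of a compact K\"ahler manifold $X$ relative to a reductive Zariski-dense representation $\rho:\pi_fX\to R(\R)$. In \cite{Pri}, he allowed $\rho$ to move in the real analytic stack $\fM=\fM_{\cH,X,R}$ of pluriharmonic $R$-bundles. The main result, \cite{Pri} Theorem 6.4, concerns any real pro-algebraic groupoid $R$ with a Cartan involution. It asserts that over
$$
\fS:=[\fM/\langle\tau\rangle]\by[\bA^1/\bG_m]\by[C^*/\bG_m],
$$
where $\tau$ is complex conjugation and $C^*=\bA^2_{\R}-\{0\}$, there is a canonical $R$-equivariant quasi-coherent cochain algebra, taken up to quasi-isomorphism, whose spectrum $X^{R,\univ}_{\MTS}$ has two properties:
\begin{enumerate}
\item[(A)] its pullback along the point $[\rho]$ is $X^{\rho,\mal}_{\MTS}$, for $\rho$ real and Zariski-dense;
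\item[(B)] its derived pullback along $(1,1)\in\bA^1\by C^*$ is the universal Malcev homotopy type $X^{R,\univ}$.
\end{enumerate}

We do not prove this statement as it stands, because it is false. The object lies in a homotopy category over the smooth site of $\fM$, so the pullback in (A) is a derived tensor product. With that meaning, no object at all satisfies (A) and (B) when $R=\bG_m$ and $X$ is the product of an elliptic curve with a curve of genus $2$ (Proposition \ref{counter}). The weight filtration is a good truncation, and this does not commute with base change where cohomology jumps.

There are two ways to repair the statement, neither of which restricts $X$, $R$ or $\rho$. The first is to use sheaves on the big analytic site, not required to be quasi-coherent. Then $[\rho]$ is an object of the site, pullback is restriction, and (A) and (B) are immediate (Theorem \ref{main}). The formula for the sheaf is Pridham's. The simplification lies in evaluating it on all families, after which no trivialisation of bundles or flatness over $\fM$ is needed.

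The second is to keep derived pullbacks and shrink the base. We show that (A) and (B) can be satisfied at a point of a family if and only if cohomology is flat over the base there, and that the same sheaf then satisfies them (Theorem \ref{sharp}). They therefore hold over a substack having the same points as $\fM$ (Corollary \ref{substack}), and over $\fM$ itself when $X$ is a curve (Example \ref{curves}). This part needs some elliptic theory, and gives quasi-coherence only up to quasi-isomorphism (Remarks \ref{compare}).

We know of no other proof or correction of \cite{Pri} Theorem 6.4, but the phenomena involved are familiar. The obstruction in our example is the derivative complex of Green and Lazarsfeld \cite{GL}, whose higher rank theory is developed in \cite{BW}. Replacing harmonic forms by forms of small eigenvalue goes back to Kodaira and Spencer \cite{KS}. In \cite{ES}, \cite{Lef} and \cite{Tran} \S 2.3, the base of a deformation is itself allowed to carry weights, whereas in \cite{Pri} it has weight $0$. Pridham's later paper \cite{anal}, on local systems of Hilbert spaces, obtains purity for reduced cohomology and only weaker results for cohomology itself.

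Section \ref{univ} constructs the universal object and proves (A) and (B). Section \ref{local} replaces the de Rham algebra locally by complexes of finite rank. These are used in Section \ref{base} to compare restriction with derived pullback, and to give the counterexample.

Real analytic spaces need not be reduced. For $V$ open in $\R^N$, a complex function on $X\by V$ is called analytic along $V$ if it extends locally to a smooth function on an open subset of $X\by\Cx^N$, holomorphic in the second variable. For a closed subspace of $V$, we divide by its ideal. This is our reading of the sheaves $\sA^n_{X\by V/V}\ten\Cx$ of relative forms. We take definitions from \cite{Pri}, but use none of its results.

\section{The universal mixed twistor structure}\label{univ}

Let $X$ be a compact K\"ahler manifold, and $R$ a real pro-algebraic groupoid with a Cartan involution. The involution determines a compact real form $K$ of $R_{\Cx}$, so $R$ is reductive. Our constructions are made separately for each component of $X$ and each object of $R$, naturally in the latter, and we omit both from the notation.

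For a real analytic space $V$, an object $y\in\fM(V)$ consists of a principal $R(\sA^0_{X\by V/V}\ten\Cx)$-bundle $\sP$, a reduction of $\sP$ to $K$, and a flat pluriharmonic connection $\nabla$ along $X$ (\cite{Pri} Definition 3.7). We write $y(x)$ for its fibre at $x\in V$.

\begin{definition}
For a complex $R$-representation $U$, let $A_y(U)$ be the direct image on $V$ of the sheaf of relative forms with coefficients in the bundle associated to $\sP$ and $U$. Put $A_y:=A_y(O(R)\ten\Cx)$. With differential $\nabla$, this is an $R$-equivariant cochain algebra, and $X^{R,\univ}$ is the spectrum of $y\mapsto A_y$ (\cite{Pri} Definition 6.3).
\end{definition}

The reduction to $K$ gives a complex conjugation on $A_y$. Let $\sigma$ be its composite with the operator $J$ which multiplies $(p,q)$-forms by $i^{p-q}$. Then $\sigma$ is an $\sO_V$-linear automorphism, and the $d^c$-connection of \cite{Pri} is
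\begin{equation}\label{conj}
\nabla^c=\sigma\nabla\sigma^{-1}.
\end{equation}
With brackets denoting graded commutators, the conditions on $\nabla$ say that
\begin{equation}\label{rels}
\nabla^2=(\nabla^c)^2=[\nabla,\nabla^c]=0.
\end{equation}
We may thus form the complexes
$$
\tilde A_y(U):=(A_y(U)[u,v],\ u\nabla+v\nabla^c),
$$
and in particular the cochain algebra $\tilde A_y$. Here $u,v$ are the co-ordinates on $C^*$, whose point $1$ is $(1,0)$. The differential is $\bG_m$-equivariant when $n$-forms have weight $n$ and $u,v$ have weight $-1$.

\begin{definition}
For a complex $P$, let $W_rP$ be the subcomplex consisting of $P^n$ for $n<r$ and the cocycles in $P^r$. Writing $t$ for the co-ordinate on $\bA^1$, set
$$
\Rees(P):=\bigoplus_r t^rW_rP\subset P[t,t^{-1}].
$$
\end{definition}

Products of cocycles are cocycles, so $\Rees$ takes cochain algebras to cochain algebras.

A real Zariski-dense representation $\rho$, with a pluriharmonic metric, is a $\tau$-fixed point $[\rho]$ of $\fM$. As in \cite{Pri}, sections over a $\tau$-equivariant space are understood to be $\tau$-invariant; at $[\rho]$, this just means taking real forms. The mixed twistor structure of \cite{mhs} Theorem 6.1 (see also \cite{mem} Theorem 7.1) is by definition the restriction to $\bA^1\by C^*$ of the spectrum of
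\begin{equation}\label{point}
\Rees\bigl(A^*(X,O(\mathbb{B}_\rho))[u,v],\ uD+vD^c\bigr).
\end{equation}
Here $O(\mathbb{B}_\rho)$ is the real local system with fibre $O(R)$, and $D,D^c$ are the operators $\nabla,\nabla^c$ at $[\rho]$. We ignore basepoints, and use the sign of $D^c$ chosen in \cite{Pri}.

\begin{definition}\label{big}
An \emph{algebra on the big site of $\fS$} assigns to each real analytic space $V$ and each $y\in\fM(V)$ a sheaf $B_y$ of $R\by\bG_m\by\bG_m$-equivariant cochain $\sO_V[t,u,v]$-algebras. For each $g:V'\to V$, it has a transition map $g^*B_y\to B_{g^*y}$, invertible if $g$ is an open immersion. These data must be compatible with composition, with isomorphisms in $\fM$, and with $\tau$.

A morphism of such algebras, or of complexes of $\R[u,v]$-modules, is a \emph{weak equivalence} if it becomes a quasi-isomorphism on inverting $u$ and also on inverting $v$. In other words, it is a quasi-isomorphism over $C^*$.
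\end{definition}

Pullback on big sites is restriction, so the fibre of $B$ at $[\rho]$ is $(B_{[\rho]})^{\tau}$.

\begin{theorem}\label{main}
For all $X$ and $R$ as above, there is a canonical algebra $B$ on the big site of $\fS$ whose spectrum has fibre $X^{\rho,\mal}_{\MTS}$ at every real Zariski-dense $[\rho]$, and has derived pullback $X^{R,\univ}$ along $(1,1)\in\bA^1\by C^*$.
\end{theorem}
\begin{proof}
Set $B_y:=\Rees(\tilde A_y)$. Pullback of forms, isomorphisms in $\fM$, conjugation $\tau$ and the $R$-action all commute with $\nabla$ and $\nabla^c$. As $\Rees$ is a functor, this provides the data of Definition \ref{big}.

For $y=[\rho]$, the real part of $B_y$ is exactly (\ref{point}).

To pull back along $(t,u,v)=(1,1,0)$, we may first invert $t$. Since $W$ is exhaustive, $B_y[t^{-1}]=\tilde A_y[t,t^{-1}]$. This is a bounded complex whose stalks are free over $\R[t,t^{-1},u,v]$, so its derived fibre is its ordinary fibre $(A_y,\nabla)$.
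\end{proof}

From now on, $B$ denotes this algebra.

\begin{definition}
Say that $B$ is \emph{Cartesian} along $g:V'\to V$, for $y\in\fM(V)$, if the map $\beta_g:\mathbf{L}g^*B_y\to B_{g^*y}$ is a weak equivalence.
\end{definition}

\begin{remarks}\label{compare}
\leavevmode
\begin{enumerate}
\item Restricting $B$ to smooth maps $y:V\to\fM$ gives the sheaf written down in \cite{Pri}. The derived pullback of that sheaf along $[\rho]=y(x)$ is computed by $B_{y,x}\lten_{\sO_{V,x}}\R$. The difference between Theorem \ref{main} and the original statement thus lies in the map $\beta_x$ for the inclusion of $x$.
\item Being Cartesian is the homotopical form of quasi-coherence, and is the only form we will establish. Termwise quasi-coherence is deduced in \cite{Pri} by identifying relative functions with the algebraic tensor product $C^\infty(X)\ten\sO(V)$. That identification fails: for $V=\R$ and $\phi\in C^\infty(X)$ not locally constant, the functions $e^{x\phi}$, for $x\in V$, span a space of infinite dimension.
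\end{enumerate}
\end{remarks}

\section{Local structure of the de Rham algebra}\label{local}

Besides elliptic regularity and the Riesz projection (\cite{Kato} III \S 6), we need the K\"ahler identities for a single pluriharmonic bundle (\cite{Simpson} \S 2). If $\Lambda$ is contraction with the K\"ahler form, these read
\begin{equation}\label{kahler}
D^*=-[\Lambda,D^c],\qquad (D^c)^*=[\Lambda,D].
\end{equation}

\begin{lemma}\label{finite}
Take $y\in\fM(V)$, a point $x\in V$ and a finite-dimensional representation $U$. After shrinking $V$ about $x$, there is a graded submodule $E\subset A_y(U)$, free of finite rank over $\sO_V$ and preserved by $\nabla$ and $\nabla^c$, with the following properties.
\begin{enumerate}
\item The fibre of $E$ at $x$ is the space of harmonic forms, so $\nabla$ and $\nabla^c$ vanish on that fibre.
\item For every $g:V'\to V$, the map $g^*E[u,v]\to\tilde A_{g^*y}(U)$ is a weak equivalence, and $g^*E\to A_{g^*y}(U)$ is a quasi-isomorphism for both $\nabla$ and $\nabla^c$.
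\end{enumerate}
\end{lemma}
\begin{proof}
Put $h:=-[\Lambda,\nabla^c]$ and $h^c:=[\Lambda,\nabla]$. Applying $[\Lambda,-]$ to (\ref{rels}) gives
$$
[\nabla,h^c]=[\nabla^c,h]=0,\qquad [\nabla,h]=[\nabla^c,h^c]=:\Delta.
$$
Hence $\Delta$ commutes with $\nabla$ and $\nabla^c$, and
\begin{equation}\label{htpy}
[u\nabla+v\nabla^c,h]=u\Delta,\qquad [u\nabla+v\nabla^c,h^c]=v\Delta.
\end{equation}
We will find a decomposition $A_y(U)=E\oplus E'$, respected by $\nabla$, $\nabla^c$ and $\Delta$, with $\Delta$ invertible on $E'$. The identities above then show that $E'$ is acyclic for $\nabla$ and for $\nabla^c$, and that $u$ and $v$ annihilate the cohomology of $E'[u,v]$. This will give (2) for the identity map.

Embed $V$ in an open subset of $\R^N$, with $x=0$ and ideal $I=(f_1,\ldots,f_m)$; we shrink $V$ freely. Let $\sV$ be the bundle associated to $U$, with fibre $\sV_0$ over $x$. Using a partition of unity on the compact manifold $X$, extend the identity of $\sV_0$ to an isomorphism between $\sV$ and the pullback of $\sV_0$. For $F:=A^*(X,\sV_0)$, partitions of unity also give
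$$
A_y(U)=\sO(F)/I\sO(F),
$$
where $\sO(F)$ is the sheaf of germs along $V$ of holomorphic maps from $\Cx^N$ to $F$.

Lift the connection forms of $\nabla$ and $\nabla^c$, to give operators $\nabla_z$, $\nabla^c_z$ and $\Delta_z:=-[\nabla_z,[\Lambda,\nabla^c_z]]$ on $F$, holomorphic in $z\in\Cx^N$ near $0$. By (\ref{kahler}), $\Delta_0$ is the Laplacian of both $D$ and $D^c$, so these annihilate its finite-dimensional kernel $\cH$. The difference $\Delta_z-\Delta_0$ has order at most $1$, so each $\Delta_z$ is elliptic.

Choose a circle $\gamma$ about $0\in\Cx$ with all non-zero eigenvalues of $\Delta_0$ outside it. For $z$ near $0$ and $\zeta\in\gamma$, the map $\zeta-\Delta_z:L^2_2\to L^2$ of Sobolev spaces is invertible. By elliptic regularity, it is invertible as a map $L^2_{k+2}\to L^2_k$ for all $k\ge0$, for the same $z$ and $\zeta$. The inverse is holomorphic in each operator norm, so
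$$
\Pi_z:=\frac1{2\pi i}\oint_\gamma(\zeta-\Delta_z)^{-1}\,d\zeta,\qquad
G_z:=-\frac1{2\pi i}\oint_\gamma\zeta^{-1}(\zeta-\Delta_z)^{-1}\,d\zeta
$$
act $\sO$-linearly on $\sO(F)$, and hence on $A_y(U)$. The operators $\Pi,G,\Delta$ commute with each other, $\Pi$ is idempotent, and $\Delta G=1-\Pi$. Set $E:=\im\Pi$ and $E':=\ker\Pi$, so that $\Delta$ is invertible on $E'$.

The operators $\nabla_z^2$, $(\nabla^c_z)^2$ and $[\nabla_z,\nabla^c_z]$ are endomorphism-valued forms vanishing modulo $I$. The first paragraph therefore gives $[\nabla_z,\Delta_z]=\sum_j f_jQ_{j,z}$, for holomorphic families $Q_{j,z}$ of differential operators. Thus
$$
[\nabla_z,\Pi_z]=\sum_j\frac{f_j}{2\pi i}\oint_\gamma(\zeta-\Delta_z)^{-1}Q_{j,z}(\zeta-\Delta_z)^{-1}\,d\zeta
$$
acts as $0$ on $A_y(U)$. The same applies to $\nabla^c$, so both operators respect the decomposition.

Now $\Pi_0$ is orthogonal projection onto $\cH$. Once $\|\Pi_z-\Pi_0\|<1$ on $L^2$, the maps $\Pi_z:\cH\to\im\Pi_z$ and $\Pi_0:\im\Pi_z\to\cH$ are both injective, and so both bijective. A holomorphic section $a(z)$ of $\im\Pi_z$ is then uniquely of the form $\Pi_ze(z)$, for the holomorphic $\cH$-valued function $e(z)=(\Pi_0\Pi_z|_{\cH})^{-1}\Pi_0a(z)$. Since $\im\Pi$ is a direct summand of $\sO(F)$, reducing modulo $I$ gives $E\cong\cH\ten_{\R}\sO_V$. This proves freeness and (1).

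Finally, any $g:V'\to V$ extends locally to a holomorphic map $\tilde g$ of the ambient spaces. Substituting $z=\tilde g(z')$ in $\Pi_z$ and $G_z$ gives a decomposition of $A_{g^*y}(U)$ of the same kind. Its first summand is $\cH\ten_{\R}\sO_{V'}=g^*E$, which proves (2).
\end{proof}

Write $O(R)\ten\Cx=\bigoplus_iU_i$, with each $U_i$ irreducible for the action used to form the associated bundle. As $X$ is compact, $A_y=\bigoplus_iA_y(U_i)$. Given $x\in V$, let $E_i$ be the stalk at $x$ of the module constructed above for $U_i$. We abbreviate $\sO_{V,x}$ to $\sO_x$; this is a Noetherian local ring, with maximal ideal $\m$ and residue field $\R$.

\begin{definition}
Say that $y$ is \emph{cohomologically flat} at $x$ if $\HH^*(A_{y,x},\nabla)$ is a flat $\sO_x$-module.
\end{definition}

\begin{lemma}\label{flat}
The family $y$ is cohomologically flat at $x$ if and only if $\nabla$ vanishes on every $E_i$. In that case, so does $\nabla^c$.
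\end{lemma}
\begin{proof}
By Lemma \ref{finite}, $\HH^*(A_{y,x},\nabla)=\bigoplus_i\HH^*(E_i,\nabla)$, which is free if $\nabla$ vanishes. Conversely, if a bounded complex of free modules has flat cohomology, then its cohomology commutes with base change. The cocycles of $E_i$ then surject onto $\HH^*(E_i/\m E_i)=E_i/\m E_i$, so are the whole of $E_i$ by Nakayama's lemma. By (\ref{conj}), the module $\HH^*(A_{y,x},\nabla^c)$ is also flat, and the same argument applies to $\nabla^c$.
\end{proof}

\section{Derived pullbacks}\label{base}

\begin{proposition}\label{cart}
Take $y\in\fM(V)$ and a map $g:V'\to V$ with $g(x')=x$. The stalk of $\beta_g$ at $x'$ is a weak equivalence in each of the following cases:
\begin{enumerate}
\item $t$ is inverted;
\item $g$ is flat at $x'$;
\item $y$ is cohomologically flat at $x$.
\end{enumerate}
In the last case, $g^*y$ is cohomologically flat at $x'$.
\end{proposition}
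\begin{proof}
The functor $\Rees$ preserves direct sums and weak equivalences. Lemma \ref{finite} therefore identifies the stalk with the sum of the maps
$$
\Rees(P)\lten_{\sO_x}\sO_{x'}\to\Rees(P\ten_{\sO_x}\sO_{x'}),\qquad P=E_i[u,v].
$$
On inverting $t$, both sides become $P\ten_{\sO_x}\sO_{x'}[t,t^{-1}]$. Case (2) holds because flat base change preserves kernels. In case (3), $P$ has zero differential by Lemma \ref{flat}, so $\Rees(P)=\bigoplus_nt^nP^n[t]$ is free and commutes with base change. The cohomology of $A_{g^*y,x'}$ is then the free module $\bigoplus_iE_i\ten_{\sO_x}\sO_{x'}$.
\end{proof}

In particular, $B$ is always Cartesian along smooth maps. We next show that at the inclusion of a point, no other construction could avoid the hypothesis in (3).

\begin{lemma}\label{obstruct}
Let $N=\bigoplus_rN_r$ be a complex of graded $\sO_x[t]$-modules, with $t$ of weight $1$. Assume that
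\begin{enumerate}
\item $N/(t-1)N$ is quasi-isomorphic over $\sO_x$ to $(A_{y,x},\nabla)$;
\item for all $n$, the $\R[t]$-module $\HH^n(N\lten_{\sO_x}\R)$ is generated in weight $n$.
\end{enumerate}
Then $y$ is cohomologically flat at $x$.
\end{lemma}
\begin{proof}
Fix $r$ and $i$. In the derived category of $\sO_x$-modules, we have a map
$$
N_r\to\varinjlim_sN_s=N/(t-1)N\simeq\bigoplus_jE_j\to E_i.
$$
By (2), the induced map $\HH^r(N_r\lten\R)\to E_i^r/\m E_i^r$ is surjective, and $\HH^{r+1}(N_r\lten\R)=0$. Induction on length gives $\HH^{r+1}(N_r\lten M)=0$ for all modules $M$ of finite length. Taking $M=\m/\m^k$, we see that
$$
\HH^r(N_r\lten\sO_x/\m^k)\to\HH^r(N_r\lten\R)\to E_i^r/\m E_i^r
$$
is surjective. It factors through $\HH^r(E_i/\m^kE_i)$, so Nakayama's lemma shows that every element of $E_i^r/\m^kE_i^r$ is a cocycle. Thus $\nabla E_i^r\subset\bigcap_k\m^kE_i^{r+1}$, which is $0$ by Krull's intersection theorem. Now apply Lemma \ref{flat}.
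\end{proof}

\begin{theorem}\label{sharp}
For $y\in\fM(V)$ and $x\in V$, the following are equivalent:
\begin{enumerate}
\item $y$ is cohomologically flat at $x$;
\item $\beta_x:B_{y,x}\lten_{\sO_x}\R\to B_{y(x)}$ is a weak equivalence;
\item near $x$, some complex of modules on $V\by[\bA^1/\bG_m]\by[C^*/\bG_m]$ has derived pullbacks $A_y$ along $(1,1)$ and $B_{y(x)}$ along $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{cart} shows that (1) implies (2). Given (2), the complex $B_y$ satisfies (3), by Theorem \ref{main}.

Given a complex as in (3), let $N$ be the stalk at $x$ of its derived pullback along $1\in C^*$. Since $t-1$ acts injectively on any graded module, $N/(t-1)N$ is the derived fibre at $t=1$, giving the first hypothesis of Lemma \ref{obstruct}. Applied over a point, Lemma \ref{finite} shows that $B_{y(x)}$ is weakly equivalent to $\bigoplus_nt^n\cH^n[t,u,v]$ with zero differential, where $\cH^n$ is the space of harmonic $n$-forms. Thus $\HH^n(N\lten\R)\cong t^n\cH^n[t]$, giving the second hypothesis, and (1) follows.
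\end{proof}

\begin{corollary}\label{substack}
The families which are cohomologically flat at all points form a $\tau$-stable full substack $\fN\subset\fM$, containing every point of $\fM$. Over $\fN$, the algebra $B$ is Cartesian along all maps, and satisfies (A) and (B) with derived pullbacks. Moreover, $\fN$ contains every family for which condition (3) of Theorem \ref{sharp} holds at all points.
\end{corollary}
\begin{proof}
Cohomological flatness is local, invariant under $\tau$, and automatic over a point. It is stable under pullback by Proposition \ref{cart}, which also shows that $B$ is Cartesian. The rest follows from Theorems \ref{main} and \ref{sharp}.
\end{proof}

\begin{example}\label{curves}
Let $X$ be a connected curve and $y(x)=[\rho]$, with $\rho$ Zariski-dense. If $U_i$ is non-trivial, then its local system has $\HH^0=0$, and $\HH^2=0$ by duality, so $E_i$ is concentrated in degree $1$. If $U_i$ is trivial, then $A_y(U_i)$ is the same as for a constant family, so has free cohomology by Lemma \ref{finite}(2). Hence $y$ is cohomologically flat at $x$. For curves, (A) and (B) therefore hold with derived pullbacks over $\fM$ itself.
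\end{example}

\subsection{A product of two curves}

\begin{proposition}\label{counter}
Let $X=Y\by T$, for $Y$ a compact Riemann surface of genus at least $2$ and $T$ an elliptic curve. Let $R=\bG_m$, with Cartan involution $a\mapsto a^{-1}$. Then there is a real Zariski-dense $\rho$ for which no complex of modules on the smooth site of $\fS$ satisfies (A) and (B) with derived pullbacks.
\end{proposition}
\begin{proof}
Take non-zero real harmonic $1$-forms $\alpha$ on $Y$ and $\eta$ on $T$, and pull them back to $X$. Over $V=\R$, with co-ordinate $x$, give the trivial line bundle its constant metric and the connection
$$
\nabla=d+\vartheta,\qquad\vartheta=\alpha+x\eta.
$$
Then $\nabla^c=d^c-J\vartheta$. Both $\vartheta$ and $J\vartheta$ are closed, so (\ref{rels}) holds, and we have a $\tau$-fixed family $y\in\fM(V)$. The monodromy at $0$ is $\rho(\ell)=\exp(-\int_\ell\alpha)$. Its image is a non-trivial subgroup of $\R_{>0}$, so is infinite, and hence Zariski-dense.

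Let $L$ be the local system on $Y$ defined by $d+\alpha$. Its Euler characteristic is negative, so there is a non-zero class $a\in\HH^1(Y,L)$. By the K\"unneth formula,
$$
[\eta]\cup a\ne0\quad\text{in }\HH^2(X,L).
$$
If $y$ were cohomologically flat at $0$, then Lemma \ref{flat} would give a germ $a_0+xa_1+\cdots$ of $\nabla$-closed $1$-forms, with $a_0$ representing $a$. The coefficient of $x$ in the equation for closedness is
$$
\eta\wedge a_0+(d+\alpha)a_1=0,
$$
a contradiction. So $y$ is not cohomologically flat at $0$.

Now suppose that some complex satisfies (A) and (B). Take its derived pullback along $y$, computed by lifting the germ of $y$ at $0$ to a smooth chart. Lemma \ref{finite}(2), applied on the chart, shows that the derived pullback of $X^{R,\univ}$ is given by $A_y$. Taking $\tau$-invariants and complexifying, both of which are exact, we obtain a complex satisfying condition (3) of Theorem \ref{sharp} at $0$. This contradicts the previous paragraph.
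\end{proof}

\begin{remark}
The argument uses neither products nor the $R$-action, and assumes no compatibility between the equivalences in (A) and (B). Nor would it help to take the underived fibre of the sheaf constructed in \cite{Pri}. A germ of closed $1$-forms on a chart restricts to one along $y$, so its value at $[\rho]$ never represents $a$. Thus the fibre of $W_1$ misses the class $a$, although $a$ has weight $1$ in $X^{\rho,\mal}_{\MTS}$.
\end{remark}

\end{document}
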